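# Uncoupled Learning Is Exponentially Slower than Centralized Computation in Variationally Stable Games

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines how fast uncoupled players can learn a Nash equilibrium of a variationally stable game from exact or noisy gradients. With horizon $T$ and noise level $\sigma$, the minimax probability that the last iterate has gap at least $\varepsilon\le 1/\mathrm{polylog}(T)$ is
$$\min\{1,\ \varepsilon^{-2}(1/T+\sigma/\sqrt T)\},$$
up to factors polylogarithmic in $T$. The lower bound holds for every uncoupled rule, even with a known horizon, shared randomness and unlimited computation. It needs only $O(\ln^3T)$ players, each choosing one real number. In particular, no deterministic uncoupled rule has a last-iterate rate polynomial in the horizon and the dimension. With $N$ players, such rules need $\exp(\Omega(N^{1/3}))$ rounds to reach an accuracy that a centralized algorithm reaches in $O(N\ln N)$ rounds.

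## 1. Introduction

Variationally stable games are a standard generalization of monotone games. In both classes, players who follow suitable gradient-based rules converge to a Nash equilibrium, although each sees only her own gradient (Mertikopoulos & Zhou, 2019; Hsieh et al., 2022).

For monotone games, this convergence comes with rates for the profile actually played. Abe et al. (2024) use payoff perturbation to obtain last-iterate rates of $\tilde O(T^{-1/2})$ with full feedback and $\tilde O(T^{-1/10})$ with noisy feedback. Cai & Zheng (2023) attain $O(1/T)$ with full feedback, and they point out that only asymptotic convergence is known under variational stability.

There is reason to expect fast rates in the larger class too. The extragradient method visits an $\varepsilon$-equilibrium within $O(\varepsilon^{-2})$ rounds. Moreover, Anagnostides et al. (2025) showed that a centralized algorithm computes one in time polynomial in the dimension and $\ln(1/\varepsilon)$. Neither computation nor communication complexity is therefore an obstacle, and these are the usual sources of lower bounds for learning in games.

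We show that uncoupledness is itself an obstacle, and we measure it. Our contributions are as follows. First, playing an $\varepsilon$-equilibrium at a prescribed round with probability $1-\delta$ requires $\tilde\Omega(1/(\delta\varepsilon^2))$ rounds under full feedback (Theorem 4.1). Thus the guarantees of deterministic perturbed or optimistic methods cannot be extended to variationally stable games. Second, noisy feedback adds $\tilde\Omega(\sigma^2/(\delta^2\varepsilon^4))$ rounds (Theorem 4.5). Finally, both bounds are tight, and they separate uncoupled learning exponentially from centralized computation (Section 5).

| Setting | Uncoupled rounds (worst case) | Centralized rounds ($N$ scalar players) |
|---|---|---|
| Full feedback | $\tilde\Theta(1/(\delta\varepsilon^2))$ | $O(N\ln(1/\varepsilon))$ |
| Full feedback, deterministic, $\varepsilon=cN^{-3}$ | $\exp(\Omega(N^{1/3}))$ | $O(N\ln N)$ |
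| Noisy feedback, $\sigma=1$ | $\tilde\Theta(1/(\delta^2\varepsilon^4))$ | $\tilde O(N\varepsilon^{-4}\ln(1/\delta))$ |

In the first and third rows, the hard games have $N=\mathrm{polylog}(1/(\delta\varepsilon))$ players. The upper bounds follow from known methods. The lower bounds are the contribution of this paper.

## 2. Preliminaries

**Variationally stable games.** Player $i\in[N]$ chooses $\pi_i$ from a compact convex set $\mathcal X_i\subset\mathbb R^{d_i}$. Her payoff $v_i$ is continuous on $\mathcal X=\prod_i\mathcal X_i$, and it is concave and differentiable in $\pi_i$. We write $F=-(\nabla_{\pi_i}v_i)_{i\in[N]}$.

A game is *normalized* if $\mathrm{diam}(\mathcal X)\le1$, $\|F\|\le1$, and $F$ is $1$-Lipschitz in the $\ell^2$-norm. It is *variationally stable* if some $\pi^*\in\mathcal X$ satisfies
$$\langle F(\pi),\pi-\pi^*\rangle\ge0\qquad\text{for all }\pi\in\mathcal X.$$
This is also called the Minty condition, and every smooth monotone game satisfies it. The game is *strictly stable* if the inequality is strict for $\pi\ne\pi^*$. In that case $\pi^*$ is its only Nash equilibrium. Our upper bounds use the weaker notion, and our hard games satisfy the stronger one.

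**Gap function.** We measure accuracy by
$$\mathrm{GAP}(\pi)=\max_{\tilde\pi\in\mathcal X}\langle F(\pi),\pi-\tilde\pi\rangle,$$
which vanishes exactly at Nash equilibria. An *$\varepsilon$-equilibrium* is a profile with gap below $\varepsilon$.

**Problem setting.** In round $t=1,\dots,T$, the profile $\pi^t$ is played, and player $i$ observes $F_i(\pi^t)+\xi_i^t$. The vectors $\xi^t$ are independent and centered, with $\mathbb E\|\xi^t\|^2\le\sigma^2$. We speak of *full feedback* if $\sigma=0$ and of *noisy feedback* otherwise.

A rule is *uncoupled* if each $\pi_i^t$ is a measurable function of player $i$'s earlier observations and of a random seed shared by all players. These functions may depend on $i,t,T,\varepsilon,\sigma$ and on all the strategy sets. A rule is *centralized* if $\pi^t$ may depend on the observations of all players.

**Other notation.** The letters $c,C$ denote positive absolute constants. We use the cutoff
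$$\phi(s)=\min\{1,\max\{0,2-s\}\}.$$
For $u$ uniform on the unit sphere of $\mathbb R^n$, a fixed unit vector $e$, and $s\ge0$, we have $\mathbb P(\langle u,e\rangle\ge s)\le \exp(-ns^2/2)$ (Ball, 1997). We call this the *cap bound*.

## 3. Betting Games

Variational stability constrains only the sum over players of $\langle F_i(\pi),\pi_i-\pi_i^*\rangle$. One group of players may therefore face an intractable problem, provided that the other groups contribute a surplus to this sum.

We arrange the players in a line of blocks and treat each block's contribution as the outcome of a nearly fair bet. The stake depends on the outcomes of earlier blocks. Later blocks may learn those outcomes, but they cannot report them back. The construction has two parts: a *lock*, which almost always yields a small surplus, and an *amplifier*, which occasionally turns that surplus into a large one.

### 3.1 Blocks and Bets

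Each block faces a vector field whose zeros are hard to find.

**Lemma 3.1.** *For all $T,n\ge1$, there is a random $C$-Lipschitz map $\rho:\mathbb R^n\to\mathbb R^n$ such that:*

1. *$\|\rho(x)\|\le1$ and $\langle\rho(x),x\rangle\ge-1$ for all $x$.*
2. *For any algorithm making $T$ adaptive evaluations of $\rho$, the probability that some evaluated point has $\|\rho(x)\|<1$ is at most $24T^2e^{-n/20000}$.*

The proof is in Appendix A.1. Fix $T\ge2$ and set
$$n=\lceil C_1\ln T\rceil,\qquad m=\lceil256\,n\ln(80T)\rceil,$$
where the absolute constant $C_1$ is large enough that
$$24(2m+1)T^2e^{-n/20000}\le\frac1{200T},\qquad Te^{-3n/8}\le\frac18.\tag{1}$$
The remaining parameters are a surplus $a\in[\frac1{16T},\frac1{32}]$ and a level $\eta\in(0,\frac12]$.

The variable $x$ consists of blocks $x_1,\dots,x_{2m+1}\in[-1,1]^n$. Independently draw copies $\rho_1,\dots,\rho_{2m+1}$ of $\rho$ and uniform unit vectors $u_1,\dots,u_{2m}$. Put $x^*=(u_1,\dots,u_{2m},0)$. For $k\le2m$, define the following functions of $x$:
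$$R_k=\rho_k(mx_k),\qquad Y_k=\tfrac14\left(\langle R_k,u_k\rangle+\tfrac1m\right).$$
For the last block, let $R_{2m+1}=\rho_{2m+1}(x_{2m+1}/\eta)$. Lemma 3.1 gives
$$|Y_k|\le\tfrac12,\qquad \tfrac14\langle R_k,x_k-u_k\rangle\ge-Y_k,\qquad\langle R_{2m+1},x_{2m+1}\rangle\ge-\eta.\tag{2}$$

### 3.2 The Lock

The first $m$ blocks form the lock. Define
$$W_k=4a\prod_{j=1}^k(1+Y_j)\quad(0\le k\le m),\qquad G_k=\tfrac14W_{k-1}R_k\quad(1\le k\le m),$$
$$\omega=\phi\big(\max\{W_0,\dots,W_{m-1},W_m/a\}\big).$$
By (2), $\langle G_k,x_k-u_k\rangle\ge W_{k-1}-W_k$. These terms sum to $4a-W_m$, and $\omega>0$ implies $W_m<2a$. Hence
$$\sum_{k=1}^m\langle G_k,x_k-x_k^*\rangle\ge2a\qquad\text{whenever }\omega>0.\tag{3}$$
We call the lock *closed* at $x$ if $\omega=1$.

### 3.3 The Amplifier

The next $m$ blocks reinvest a capital of $a$ and withdraw once it reaches order $\eta^2$. For $0\le k\le m$, define
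$$P_k=a\prod_{j=1}^k(1-Y_{m+j}),\qquad b_k=\phi\Big(\max_{0\le j\le k}P_j/\eta^2\Big).$$
The fields of these blocks and of the last block are
$$G_{m+k}=\tfrac14b_{k-1}P_{k-1}R_{m+k}\quad(1\le k\le m),\qquad G_{2m+1}=\eta(1-b_m)R_{2m+1}.$$
Put $b_{-1}=1$. The sequence $b_k$ is nonincreasing, and $b_k<b_{k-1}$ implies $P_k>\eta^2$. By (2) and summation by parts,
$$\begin{aligned}\sum_{k=1}^m\langle G_{m+k},x_{m+k}-u_{m+k}\rangle&\ge\sum_{k=1}^mb_{k-1}(P_k-P_{k-1})\\&=b_mP_m-a+\sum_{k=0}^m(b_{k-1}-b_k)P_k\\&\ge\eta^2(1-b_m)-a.\end{aligned}$$
The last block contributes at least $-\eta^2(1-b_m)$, again by (2). Thus, for every $x$,
$$\sum_{k=m+1}^{2m+1}\langle G_k,x_k-x_k^*\rangle\ge-a.\tag{4}$$

### 3.4 Payoff Functions

Let $G=(G_1,\dots,G_{2m+1})$ and
$$\Phi(x)=\omega(x)G(x)+(1-\omega(x))(x-x^*).$$
Combining (3) and (4) gives
$$\langle\Phi(x),x-x^*\rangle\ge a\,\omega(x)+(1-\omega(x))\|x-x^*\|^2.\tag{5}$$

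Let $L\ge1$ be a Lipschitz bound for $\Phi$. To each coordinate $x_{k,l}$ we assign two players, both counted in block $k$. The first chooses $x_{k,l}$, and the second chooses $y_{k,l}\in[-1,1]$. Their payoffs are
$$-\int_0^{x_{k,l}}\Phi_{k,l}(s,x_{-(k,l)})\,ds-\frac L2(x_{k,l}-y_{k,l})^2\qquad\text{and}\qquad-\frac L2(x_{k,l}-y_{k,l})^2.$$
There are $N=2(2m+1)n=O(\ln^3T)$ players, and their negative gradients form the operator
$$\tilde F(x,y)=\big(\Phi(x)+L(x-y),\ L(y-x)\big).\tag{6}$$
Finally, divide all strategies by $D=2\sqrt N$ and all payoffs by $3LD^2$. We call the result the *betting game*, and we continue to describe its profiles by $(x,y)$.

**Lemma 3.2.** *One can take $L=O(m^{3/2}\sqrt N)$ depending only on $T$, so that $LN=O(\ln^8T)$. Every realization of the betting game is normalized and strictly stable. If $\omega=1$, $b_m=0$ and $\|R_{2m+1}\|=1$ at $x$, then every profile $(x,y)$ has gap at least $\eta/(24LN)$.*

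The proof is in Appendix A.2.

## 4. Last-Iterate Lower Bounds

In this section, probabilities are taken over the game, the seed and the noise, which are independent. By averaging, every rule has a fixed game on which the same bound holds.

### 4.1 Full Feedback Setting

**Theorem 4.1.** *Let $T\ge2$ and $0<\varepsilon\le c/\ln^8T$. There is a random normalized, strictly stable game with $N\le C\ln^3T$ players, whose strategy sets are intervals depending only on $T$, such that every uncoupled rule with full feedback satisfies*
$$\mathbb P\big(\mathrm{GAP}(\pi^T)\ge\varepsilon\big)\ge\frac12\min\left\{1,\ \frac{c}{T\varepsilon^2\ln^{16}T}\right\}.$$
*If the minimum equals $1$, then with probability at least $1/2$, all of $\pi^1,\dots,\pi^T$ have gap at least $\varepsilon$.*

For small $\varepsilon$, the theorem says that even the best iterate has gap $\tilde\Omega(T^{-1/2})$. For the largest permitted $\varepsilon$, it says that every deterministic rule has $\mathrm{GAP}(\pi^T)\ge c/\ln^8T$ in some game, however it is tuned to $T$.

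### 4.2 Proof of Theorem 4.1

We use the betting game with $a=1/(16T)$ and $\eta=24LN\varepsilon$. For small enough $c$, Lemma 3.2 ensures $\eta\le1/2$.

**(1) An idealized run in which the bets are independent.** In the definitions of $Y,W,P,b,\omega$ and $G$, replace any $R_k$ of norm less than $1$ by a fixed unit vector. The *ideal run* is the play generated by the rule when $\Phi$ in (6) is replaced by this version of $G$. It uses the same seed and noise as the real run. Until step (3), all quantities refer to the ideal run.

Let $\mathcal F_k$ be generated by the seed, all the noise, all the maps $\rho_j$, and $u_1,\dots,u_k$. Let $Y=\frac14(Z+\frac1m)$, where $Z$ is one coordinate of a uniform unit vector in $\mathbb R^n$.

**Lemma 4.2.** *For every fixed $t$ and every $k\le2m$, the variable $Y_k(x^t)$ is $\mathcal F_k$-measurable, independent of $\mathcal F_{k-1}$, and distributed as $Y$.*

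*Proof.* The feedback of block $k$ involves only the strategies of blocks $1,\dots,k$, the maps $\rho_j$, the noise, and $u_1,\dots,u_{k-1}$. The rule is uncoupled, so induction on $k$ and $t$ shows that the entire trajectory of block $k$ is $\mathcal F_{k-1}$-measurable. Thus $R_k(x^t)$ is an $\mathcal F_{k-1}$-measurable unit vector. The claim follows because $u_k$ is rotation invariant and independent of $\mathcal F_{k-1}$. ∎

We have $\mathbb EY=1/(4m)$ and $\mathbb EY^2\ge1/(16n)$. Since $\sqrt{1+s}\le1+s/2-s^2/16$ for $|s|\le1/2$, either choice of sign gives
$$\big(\mathbb E\sqrt{1\pm Y}\big)^m\le\exp\Big(\frac18-\frac m{256n}\Big)\le\frac1{64T}\le\frac a4.\tag{7}$$

**(2) The lock stays closed, and the amplifier sometimes succeeds.** Define
$$A=\{\omega(x^t)=1\text{ for all }t\le T\},\qquad B=\{b_m(x^T)=0\}.$$

**Lemma 4.3.** $\mathbb P(A)\ge5/8$.

*Proof.* Fix $t$ and evaluate all functions at $x^t$. By Lemma 4.2, $(W_k)_{k\le m}$ is a nonnegative submartingale. Doob's inequality gives
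$$\mathbb P\big(\max_kW_k>1\big)\le\mathbb EW_m\le4e^{1/4}a.$$
By (7), $\mathbb P(W_m>a)\le\mathbb E\sqrt{W_m/a}\le a/2$. Hence $\mathbb P(\omega(x^t)<1)\le6a=3/(8T)$. A union bound over $t$ finishes the proof. ∎

**Lemma 4.4.** *The event $B$ is independent of $\mathcal F_m$, and $\mathbb P(B)\ge p:=\min\{1,a/(6\eta^2)\}$.*

*Proof.* Evaluate all functions at $x^T$. The event $B$ is determined by $Y_{m+1},\dots,Y_{2m}$, so Lemma 4.2 gives the independence. If $a\ge2\eta^2$, then $B$ always occurs.

Otherwise, let $\tau$ be the first $k$ with $P_k\ge2\eta^2$, or $\tau=m$ if there is none. The process $P_k/(1-\frac1{4m})^k$ is a martingale, and $(1-\frac1{4m})^m\ge\frac34$. Optional stopping gives $\mathbb EP_\tau\ge3a/4$.

On $B$, we have $P_\tau\le\frac32P_{\tau-1}\le3\eta^2$. Off $B$, we have $P_\tau=P_m\le1$, so $P_\tau\le\sqrt{P_m}$. By (7),
$$\frac{3a}4\le3\eta^2\,\mathbb P(B)+\mathbb E\sqrt{P_m}\le3\eta^2\,\mathbb P(B)+\frac a4.$$
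This gives $\mathbb P(B)\ge a/(6\eta^2)$. ∎

**(3) Return to the real run.** Let $E$ be the event that some $R_k$ is replaced during the ideal run. Fix $k$ and condition on all randomness except $\rho_k$. The ideal run is then an algorithm that evaluates $\rho_k$ once per round. Since $p\ge1/(24T)$, Lemma 3.1 and (1) give
$$\mathbb P(E)\le\frac1{200T}\le\frac p8.$$
On $A\setminus E$, the real and ideal feedback agree at every profile of the ideal run. The two runs therefore coincide, by induction on $t$. On $(A\cap B)\setminus E$, Lemma 3.2 gives $\mathrm{GAP}(\pi^T)\ge\varepsilon$. Since $A\in\mathcal F_m$,
$$\mathbb P\big(\mathrm{GAP}(\pi^T)\ge\varepsilon\big)\ge\mathbb P(A)\mathbb P(B)-\mathbb P(E)\ge\frac p2.\tag{8}$$
Substituting $a=1/(16T)$ and $\eta=O(\varepsilon\ln^8T)$ proves the first claim.

If the minimum in the theorem is $1$, then $p=1$ for small enough $c$. In that case $b_m=0$ identically, so every round has gap at least $\varepsilon$ on $A\setminus E$. This event has probability at least $1/2$. ∎

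### 4.3 Noisy Feedback Setting

**Theorem 4.5.** *Let $0<\sigma\le1$, and let the noise be i.i.d. $\mathcal N(0,\sigma^2I/N)$. Then both claims of Theorem 4.1 hold under noisy feedback, with the bound*
$$\mathbb P\big(\mathrm{GAP}(\pi^T)\ge\varepsilon\big)\ge\frac12\min\left\{1,\ \frac c{\varepsilon^2\ln^{16}T}\Big(\frac1T+\frac\sigma{\sqrt T}\Big)\right\}.$$

The expected gap is therefore $\tilde\Omega(\sqrt\sigma\,T^{-1/4})$. Moreover, every uncoupled rule ends with gap at least $c/\ln^8T$ with probability $\Omega(\sigma/\sqrt T)$, even though the noise is Gaussian.

### 4.4 Proof of Theorem 4.5

Set $a=\max\{\frac1{16T},\frac\sigma{64\sqrt T}\}$, so that $a\ge\frac1{80}(\frac1T+\frac\sigma{\sqrt T})$. It suffices to prove (8). If $a=1/(16T)$, Section 4.2 applies without change, because the noise is included in $\mathcal F_0$. Assume now that $a=\sigma/(64\sqrt T)$.

Replace the lock by
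$$G_1=32a(x_1-u_1),\qquad G_2=\dots=G_m=0,\qquad\omega=1-\phi(4\|x_1-u_1\|).\tag{9}$$
If $\omega>0$, then $\|x_1-u_1\|>1/4$, so (3) still holds. Appendix A.2 proves Lemma 3.2 for this lock as well. Lemma 4.2 remains valid for $k>m$, and $A\in\mathcal F_m$. Thus Lemma 4.4 and step (3) are unchanged, and only Lemma 4.3 needs a new proof.

In the ideal run, block $1$ is unaffected by the other blocks. Compare it with a reference run in which the term $-32au_1$ is deleted from its feedback. The reference run is independent of $u_1$. If $\|x_1-u_1\|<1/2$, then $x_1\ne0$ and $\langle u_1,x_1/\|x_1\|\rangle>\sqrt3/2$. By the cap bound and (1), the reference run reaches such a point with probability at most $1/8$.

In the units of (6), each noise coordinate has variance $(3LD)^2\sigma^2/N\ge\sigma^2$. Condition on $u_1$ and the seed. By the chain rule, the Kullback–Leibler divergence between the two histories of block $1$ is at most
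$$\frac{T(32a)^2}{2\sigma^2}=\frac18.$$
Pinsker's inequality bounds their total variation distance by $1/4$. Hence $\mathbb P(A)\ge1-\frac18-\frac14=\frac58$. ∎

## 5. Beyond Uncoupled Learning

We now show that the lower bounds are tight, and that uncoupledness causes them. The two propositions below are versions of known results. Appendix B proves them in the form needed here.

### 5.1 A Matching Uncoupled Rule

Run the extragradient method (Korpelevich, 1976) with mini-batches. In round $T$, replay an iterate chosen uniformly with the shared seed. The analysis follows Dang & Lan (2015) and Iusem et al. (2017).

**Proposition 5.1.** *In every normalized variationally stable game, this uncoupled rule satisfies*
$$\mathbb E[\mathrm{GAP}(\pi^T)^2]\le70\Big(\frac1T+\frac\sigma{\sqrt T}\Big).$$

By Markov's inequality, Theorems 4.1 and 4.5 are tight up to a factor $O(\ln^{16}T)$ throughout their range of $\varepsilon$ and $\sigma$.

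### 5.2 Separation from Centralized Rules

The next result uses the extragradient cut of Anagnostides et al. (2025).

**Proposition 5.2.** *Let $\varepsilon,\delta\in(0,\frac12]$. In every normalized variationally stable game of total dimension $d$, a deterministic centralized rule with full feedback finds an $\varepsilon$-equilibrium in $Q=O(d\ln(1/\varepsilon))$ rounds. With noisy feedback, a centralized rule finds one with probability $1-\delta$ in $O\big(Q(1+\sigma^2\varepsilon^{-4})\ln(Q/\delta)\big)$ rounds.*

**Corollary 5.3.** *Let $T\ge2$, $\varepsilon\le cN^{-3}$ and $0\le\delta<1/2$. Suppose an uncoupled rule with full feedback satisfies $\mathbb P(\mathrm{GAP}(\pi^T)\ge\varepsilon)\le\delta$ in every normalized, strictly stable game with at most $N$ players and scalar strategies. Then*
$$T\ge\min\left\{\exp(cN^{1/3}),\ \frac c{N^6\delta\varepsilon^2}\right\},$$
*where the second term is infinite if $\delta=0$.*

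*Proof.* Suppose $T<\exp(cN^{1/3})$. For small $c$, we have $C\ln^3T\le N$ and $\ln^8T\le N^3$. Theorem 4.1 then applies, and $\delta<1/2$ forces $\delta\ge c/(T\varepsilon^2N^6)$. ∎

With $\delta=0$ and $\varepsilon=cN^{-3}$, uncoupled rules need $\exp(\Omega(N^{1/3}))$ rounds, against $O(N\ln N)$ for a centralized rule. With $\delta=1/3$ and $\varepsilon=\exp(-N^{1/3})$, even randomized uncoupled rules need $\exp(\Omega(N^{1/3}))$ rounds, against $O(N^{4/3})$.

## 6. Related Literature

For monotone games with noisy feedback, the rate of Abe et al. (2024) was improved to $\tilde O(T^{-1/7})$ by Abe et al. (2025). Kim & Alacaoglu (2026) obtain $O(t^{-1/4})$ without knowing the horizon, and multi-loop methods achieve $\tilde O(\varepsilon^{-2})$ sample complexity for the residual (Ji et al., 2026). Theorem 4.5 rules out the latter complexity under variational stability. Theorem 4.1 rules out any deterministic uncoupled rate of the form $\mathrm{poly}(d)\,T^{-\alpha}$ with $\alpha>0$.

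The study of limits to uncoupled dynamics goes back to Hart & Mas-Colell (2003). Hart & Mansour (2010) and Babichenko & Rubinstein (2017) derive exponential lower bounds for general games from communication complexity. Their players observe each other's actions and can therefore exchange messages. Ours observe only their own gradients, as in Daskalakis et al. (2011) and most work on last-iterate convergence. Other lower bounds concern restricted families of algorithms (Golowich et al., 2020), or payoff-only feedback with a requirement of ongoing convergence (Babichenko, 2012; Fiegel et al., 2025). We know of no earlier exponential separation between uncoupled and centralized rules in a class where both converge.

Several ingredients of our construction have precedents. Lemma 3.1 is a version of the hidden-path bound for Brouwer fixed points due to Hirsch et al. (1989), which was extended to randomized algorithms by Babichenko (2016) and to the Euclidean norm by Rubinstein (2016). Our map is modeled on the fixed-point-free maps of Lin & Sternfeld (1985), and we hide the path with random directions as in Carmon et al. (2020). Pairing each coordinate with an imitating player is also a familiar device (Babichenko, 2016). The products $W_k$ and $P_k$ are proportional betting strategies in the sense of Ville (1939) and Kelly (1956). The new step is to run such strategies along the line of players, where uncoupledness makes the bets independent.

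## 7. Conclusion

We have characterized last-iterate learning in variationally stable games up to logarithmic factors, jointly in accuracy, confidence and noise. Randomly stopped extragradient is optimal among uncoupled rules, and a centralized rule can be exponentially faster.

The lower bounds concern gradient feedback and a number of players that grows polylogarithmically. They do not apply to monotone games or to players who observe each other's actions. We leave open whether $\exp(\Omega(N^{1/3}))$ can be raised to $\exp(\Omega(N))$, and whether a similar separation holds for finite normal-form games.

## Appendix A. Proofs for Section 3

### A.1 Proof of Lemma 3.1

**Construction.** Let $M=4T$, and draw independent uniform unit vectors $e_0,\dots,e_M$. Let $\mathcal E$ be the event that $|\langle e_j,e_l\rangle|\le1/100$ for all $j\ne l$. The cap bound gives $\mathbb P(\mathcal E^c)\le20T^2e^{-n/20000}$. Off $\mathcal E$, set $\rho=0$.

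On $\mathcal E$, let $\gamma:\mathbb R\to\mathbb R^n$ be the piecewise linear path with $\gamma(j)=e_j$, held constant on $(-\infty,0]$ and on $[M,\infty)$. Let $\Gamma$ be its image, and put
$$h(x)=20\,\mathrm{dist}(x,\Gamma),\qquad w_l(x)=\max\{0,\langle x,e_l\rangle-\tfrac14\}.$$
If $x$ lies within distance $1/10$ of the segment $[e_j,e_{j+1}]$, then
$$\langle x,e_j+e_{j+1}\rangle\ge0.79,\qquad\langle x,e_l\rangle\le0.11\quad(l\ne j,j+1).\tag{10}$$
Thus $w_j+w_{j+1}\ge0.29$ at $x$, and all other weights vanish near $x$. Consequently
$$s(x)=\frac{\sum_ll\,w_l(x)}{\sum_lw_l(x)}=j+\frac{w_{j+1}(x)}{w_j(x)+w_{j+1}(x)}$$
lies in $[j,j+1]$ and is $C$-Lipschitz near $x$.

Define $f(x)=e_0$ if $h(x)>2$, and otherwise
$$f(x)=\phi(h)\,\gamma\big(s+3-6\min\{h,1\}\big)+(1-\phi(h))\,e_0.$$
The path $\gamma$ is $2$-Lipschitz, and $\phi(h)=0$ for $h\ge2$. So $f$ is locally $C$-Lipschitz everywhere, and hence $C$-Lipschitz. Also $\|f\|\le1$.

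Let $\rho(x)$ be the projection of $120(x-f(x))$ onto the unit ball. This map is $C$-Lipschitz. It is a nonnegative multiple of $x-f(x)$, so $\langle\rho(x),x\rangle\ge\langle\rho(x),f(x)\rangle\ge-1$. This proves part 1.

**Locality.** For $4\le q\le M$, let $\rho^{(q)}$ be built in the same way from $e_0,\dots,e_q$ alone. We claim that, on $\mathcal E$, the vector $\rho(x)$ equals $\rho^{(q)}(x)$ and has norm $1$ whenever
$$\|x\|>2\qquad\text{or}\qquad\langle x,e_l\rangle\le\tfrac14\ \text{ for all }l>q-4.\tag{11}$$

If $h(x)>2$, which includes the case $\|x\|>2$, both constructions give $f(x)=e_0$. Since $\|x-e_0\|>1/10$, the claim holds.

Otherwise, let $[e_j,e_{j+1}]$ be a segment nearest to $x$. One of $w_j,w_{j+1}$ is positive, so $j\le q-4$. The two constructions have the same $h$ and $s$, and they evaluate $\gamma$ at an argument of at most $j+4\le q$. Thus $\rho(x)=\rho^{(q)}(x)$.

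Suppose for a contradiction that $\|x-f(x)\|<1/120$. There are two cases.

- If $f(x)\in\Gamma$, then $h<1/6$. So $f(x)=\gamma(s')$ with $s'\ge j+2$, and $f(x)$ is a convex combination of vectors $e_l$ with $l\ge j+2$.
- If $f(x)\notin\Gamma$, then $1<h<2$, so $f(x)\in[e_0,\gamma(s-3)]$. Moreover $s-3>1$, since otherwise this segment would lie in $[e_0,e_1]$. As $s\le j+1$, the point $f(x)$ is a convex combination of vectors $e_l$ with $l\le j-2$.

In both cases $\langle f(x),e_j+e_{j+1}\rangle\le0.02$. By (10), $\|x-f(x)\|\ge0.77/2$, a contradiction. Hence $\|\rho(x)\|=1$, and the claim follows.

**Hardness.** Fix the algorithm's randomness. Simulate the algorithm by answering its $t$-th query with $\rho^{(4t)}$. In this simulation, the $t$-th query is independent of every $e_l$ with $l>4t-4$. By the cap bound, it violates (11) for $q=4t$ with probability at most $4Te^{-n/128}$.

If $\mathcal E$ holds and no violation occurs, the simulation coincides with the true execution and every answer is a unit vector. The probability that this fails is at most
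$$20T^2e^{-n/20000}+4T^2e^{-n/128}\le24T^2e^{-n/20000}.\qquad∎$$

### A.2 Proof of Lemma 3.2

**Lipschitz constant.** Call a function of $x$ *regular* if it is bounded by an absolute constant and is $O(m^{3/2})$-Lipschitz. A product of a bounded number of regular functions is regular. Each $R_k$ with $k\le2m$ is regular, and so is $\eta R_{2m+1}$.

Each $Y_k$ is an $O(m)$-Lipschitz function of $x_k$ alone, with $|Y_k|\le1/2$. By the Cauchy–Schwarz inequality, $\ln W_k$ and $\ln P_k$ are $O(m^{3/2})$-Lipschitz. Adding constants and taking maxima preserve this bound. The maps $s\mapsto\phi(e^s)$ and $s\mapsto\min\{e^s,2\}$ are $2$-Lipschitz. Therefore $\omega$, $b_k$, $\min\{W_k,2\}$ and $\min\{P_k,2\}$ are regular.

For $k<m$, the cutoffs give
$$\omega W_k=\omega\min\{W_k,2\},\qquad b_kP_k=b_k\min\{P_k,2\}.$$
So every $\omega G_k$ is regular. For the lock (9), the function $\omega$ is $4$-Lipschitz and $\omega G_1$ is $O(\sqrt n)$-Lipschitz.

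With either lock, $\omega G$ is thus $O(m^2)$-Lipschitz, and $(1-\omega)(x-x^*)$ is $O(m^{3/2}\sqrt N)$-Lipschitz. We may take $L=Cm^{3/2}\sqrt N$. Since $m=O(\ln^2T)$ and $N=O(\ln^3T)$, we get $LN=O(\ln^{7.5}T)$.

**Stability and normalization.** Because $\Phi$ is $L$-Lipschitz, each component of (6) is nondecreasing in its own player's variable. Each payoff is therefore concave in that variable. For every feasible $z$,
$$\langle\tilde F(x,y),(x,y)-(z,z)\rangle=\langle\Phi(x),x-z\rangle+L\|x-y\|^2.\tag{12}$$
Taking $z=x^*$ and using (5) shows strict stability at $(x^*,x^*)$.

Evaluating (5) at $x^*$ gives $\omega(x^*)=0$, so $\tilde F(x^*,x^*)=0$. The operator $\tilde F$ is $3L$-Lipschitz on a cube of diameter $D$. The rescaled operator $F(\pi)=\tilde F(D\pi)/(3LD)$ is therefore $1$-Lipschitz on a set of diameter $1$. It vanishes at the equilibrium, so $\|F\|\le1$.

**Gap.** Under the stated conditions, the last block of $\Phi(x)$ equals $\eta R_{2m+1}$. Let $z$ agree with $x$ except that $z_{2m+1}=-R_{2m+1}$. By (2), the expression (12) is at least $\eta(1-\eta)\ge\eta/2$. Rescaling divides the gap by $3LD^2=12LN$. ∎

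## Appendix B. Proofs for Section 5

Let $\Pi$ be the projection onto $\mathcal X$, which each player can apply to her own component. Given $x\in\mathcal X$, one extragradient step with errors $e,e'$ is
$$g=F(x)+e,\quad y=\Pi(x-g/2),\qquad g'=F(y)+e',\quad x^+=\Pi(x-g'/2).$$
Write $r=\|x-y\|$. The projection inequality gives $\langle g,y-z\rangle\le2\langle x-y,y-z\rangle$ for all $z\in\mathcal X$. Taking $z=x$ gives the first bound below. Splitting $x-z=(x-y)+(y-z)$ gives the second:
$$\langle g,x-y\rangle\ge2r^2,\qquad\mathrm{GAP}(x)\le3r+\|e\|.\tag{13}$$

### B.1 Proof of Proposition 5.1

Form each of $g$ and $g'$ by averaging over $S=\max\{1,\lceil\sigma\sqrt T\rceil\}$ rounds. With $K=\lceil T/(2S)\rceil$, the iterates $x^0,\dots,x^{K-1}$ are available before round $T$. For the analysis, consider one further step.

Add the projection inequality for $x^+$, tested at $\pi^*$, to the one for $y$, tested at $x^+$. Young's inequality then gives
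$$\|x^+-\pi^*\|^2\le\|x-\pi^*\|^2-r^2+\tfrac14\|g-g'\|^2-\langle g',y-\pi^*\rangle.$$
Variational stability gives $\mathbb E\langle g',y-\pi^*\rangle\ge0$. Also $\mathbb E\|g-g'\|^2\le2\,\mathbb Er^2+4\sigma^2/S$. Telescoping over $K$ steps, the average of $\mathbb Er^2$ is at most $2/K+2\sigma^2/S$.

By (13), $\mathrm{GAP}(x)^2\le10(r^2+\|e\|^2)$. Hence
$$\mathbb E[\mathrm{GAP}(\pi^T)^2]\le\frac{20}K+\frac{30\sigma^2}S\le70\Big(\frac1T+\frac\sigma{\sqrt T}\Big).\qquad∎$$

### B.2 Proof of Proposition 5.2

Put $\kappa=\varepsilon^2/64$, and first assume that all errors have norm at most $\kappa$. Start with $\mathcal K=\mathcal X$ and repeat the following step. Compute $g,y,g'$ at the centroid $x$ of $\mathcal K$. If $r\le\varepsilon/4$, stop; then (13) gives $\mathrm{GAP}(x)<\varepsilon$. Otherwise, replace $\mathcal K$ by $\{z\in\mathcal K:\langle g',x-z\rangle\ge0\}$.

When a cut is made, variational stability, Lipschitz continuity and (13) give
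$$\langle g',x-\pi^*\rangle\ge\langle F(y),x-y\rangle-\kappa\ge r^2-2\kappa>2\kappa.$$
Since $\|g'\|\le2$, no cut removes a point of $\pi^*+\kappa(\mathcal X-\pi^*)$. Measured in the affine hull of $\mathcal X$, this set has at least a $\kappa^d$ fraction of the volume of $\mathcal X$. A half-space whose boundary passes through the centroid of a convex body contains at most a $1-\exp(-1)$ fraction of its volume (Grünbaum, 1960). So there are $O(d\ln(1/\varepsilon))$ cuts.

With noisy feedback, the geometric median of means estimates a gradient within $\kappa$, with failure probability $\delta'$, from $O((1+\sigma^2/\kappa^2)\ln(1/\delta'))$ observations (Minsker, 2015). Take $\delta'=\delta/Q$ and apply a union bound over the $Q$ estimates. ∎
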